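\documentclass[12pt, a4paper]{amsart}
\usepackage{mathtools, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[centering, heightrounded]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\title[A maximum principle proof for ground states]{A maximum principle proof of uniqueness and nondegeneracy for planar ground states with point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukaya proved that the planar scalar field equation with a point interaction has at most one positive radial solution, and that its ground state is nondegenerate. We give a short proof of both results. The slope $-ru'/u$ of a solution is increasing and can be taken as the independent variable. Then $\log r$ solves an equation which obeys the maximum principle, with boundary behavior that is the same for all solutions. This gives uniqueness, and the linearized argument gives radial nondegeneracy. No generalized Poho\v{z}aev identity, shooting argument, or variational characterization is needed.
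\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:sp}
    (-\Delta_\alpha+\lambda)u=|u|^{p-1}u,\quad u\in H_\alpha^1(\R^2),
\end{equation}
where $p>1$, $\lambda>0$, and $-\Delta_\alpha$ is the Laplacian with a point interaction of parameter $\alpha\in\R$ at the origin. Its solutions are the profiles of standing waves of the associated nonlinear Schr\"odinger equation. For that equation we refer to \cite{CFN21, FGI22} on well-posedness, to \cite{ABCT22, FGI22} on ground states and their stability, and to \cite{FN23} on blowup. The relation between \eqref{eq:sp} and isolated singularities of elliptic equations is worked out in \cite{BNS26}.

We recall the operator from \cite[Chapter~I.5]{AGHH05}. The Green function $G_\lambda(x)=(2\pi)^{-1}K_0(\sqrt\lambda|x|)$ of $-\Delta+\lambda$ decays exponentially and satisfies
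\[  G_\lambda(x)=-\frac{1}{2\pi}\log|x|-\beta(\lambda)+o(1)\quad\text{as }x\to0,\qquad
    \beta(\lambda):=\frac1{2\pi}\Bigl(\gamma+\log\frac{\sqrt\lambda}{2}\Bigr), \]
where $\gamma$ is Euler's constant. The self-adjoint operator $-\Delta_\alpha$ on $L^2(\R^2)$ is given by
\begin{equation}\label{eq:def}
    \left\{\begin{aligned}
    &D(-\Delta_\alpha)=\{f+yG_\lambda\mid f\in H^2(\R^2),\ y\in\mathbb{C},\ f(0)=(\alpha+\beta(\lambda))y\},\\
    &(-\Delta_\alpha+\lambda)(f+yG_\lambda)=(-\Delta+\lambda)f.
    \end{aligned}\right.
\end{equation}
The bottom of its spectrum is $e_\alpha:=-4e^{-4\pi\alpha-2\gamma}$. Its form domain is $H_\alpha^1(\R^2)=H^1(\R^2)+\mathbb{C}G_\lambda$, which is contained in $L^q(\R^2)$ for $2\le q<\infty$.

By a solution of \eqref{eq:sp} we mean a critical point in $H_\alpha^1(\R^2)$ of the action
\[  S_\lambda(v):=\frac12\langle(-\Delta_\alpha+\lambda)v,v\rangle-\frac1{p+1}\|v\|_{L^{p+1}}^{p+1}. \]
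A \emph{ground state} is a nonzero solution of least action, and $\mathcal G_\lambda$ denotes the set of ground states. We use the next result only to know that ground states exist and fall within the class of positive radial solutions.

\begin{proposition}[\cite{ABCT22, FGI22}]\label{prop:exist}
Let $p>1$, $\alpha\in\R$, and $\lambda>|e_\alpha|$. Then $\mathcal G_\lambda$ is nonempty, and each of its elements is a positive, radial, decreasing function multiplied by a constant of modulus one.
\end{proposition}

The following three theorems are due to Fukaya \cite{Fuk25}. Our contribution is a simpler proof. The first is the uniqueness theorem.

\begin{theorem}\label{thm:uniq}
Let $p>1$, $\alpha\in\R$, and $\lambda>|e_\alpha|$. Then any two positive radial solutions of \eqref{eq:sp} coincide.
\end{theorem}

Since $S_\lambda(e^{i\theta}v)=S_\lambda(v)$, Theorem~\ref{thm:uniq} and Proposition~\ref{prop:exist} immediately determine all ground states.

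\begin{theorem}\label{thm:gs}
Under the same assumptions, \eqref{eq:sp} has exactly one positive radial solution $u_\lambda$. It is decreasing, and $\mathcal G_\lambda=\{e^{i\theta}u_\lambda\mid\theta\in\R\}$.
\end{theorem}

The last theorem concerns the Hessian of $S_\lambda$ at $u_\lambda$ in real directions,
\[  L_\lambda^+:=-\Delta_\alpha+\lambda-pu_\lambda^{p-1}. \]

\begin{theorem}\label{thm:nd}
Under the same assumptions, the only $w\in H_\alpha^1(\R^2;\R)$ with $L_\lambda^+w=0$ is $w=0$.
\end{theorem}

Without a point interaction, uniqueness goes back to Coffman \cite{Cof72}, McLeod and Serrin \cite{MS87}, and Kwong \cite{Kwo89}, and nondegeneracy up to translations goes back to \cite{Kwo89, Wei85}. The proof of Theorem~\ref{thm:uniq} in \cite{Fuk25}, the only earlier one known to us, adapts the method of Shioji and Watanabe \cite{SW13, SW16}. It combines their generalized Poho\v{z}aev identity, their result on the monotonicity of the quotient of two solutions, and uniqueness for a singular initial value problem. Radial nondegeneracy is then derived by the perturbation method of Kabeya and Tanaka \cite{KT99}. This requires a perturbed equation, a Green function and a Nehari minimizer for it, and a second run of the uniqueness proof.

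We replace all of these steps by the second derivative test at a maximum point. For a positive radial solution $u$, regard the slope $h=-ru'/u$ as a function of $t=\log r$. The argument has three parts.
\begin{itemize}
\item The slope increases from $0$ to $\infty$. Its inverse function $T$ is determined, up to $o(1)$, by $\alpha$ at one end and by $\lambda$ at the other.
\item Eliminating $u$ gives $\ddot h=F(h,\dot h)-(p-1)\lambda e^{2t}h$, where the form of $F$ does not matter. The right-hand side is strictly decreasing in the explicit variable $t$. Hence the difference of two such inverse functions has no positive maximum, and uniqueness follows.
\item A radial element of $\ker L_\lambda^+$ induces a first variation of $T$. This variation vanishes at both ends and has no positive maximum either.
\end{itemize}

Several ingredients are classical. The variables $h$ and $r^2u^{p-1}$ are the usual scale-invariant variables for Emden--Fowler equations. The monotonicity of $-ru'/u$ is used in the Sturm comparison arguments of \cite{Kwo89, McL93}, and the function $P$ in \eqref{eq:P} below appears in work on bound states; see \cite{Tan24} and \cite[Lemma~2.7]{LSZ26}. Peletier and Serrin \cite{PS83} compared the inverse functions of the solutions themselves. Maximizing a difference of inverse functions is a form of the sliding method \cite{BN91}; sliding in $\log r$ is used for profiles of Ginzburg--Landau type in \cite{INSZ14}. The step we have not found in the literature is to apply this comparison to the second order equation for the slope. For nonradial modes we use the standard comparison with $u'$ (see \cite{NT93, Wei85}), together with the observation in \cite{Fuk25} that the singularity of $u'$ rules out the translation modes.

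In three dimensions the method of \cite{Fuk25} breaks down, and uniqueness is listed as open in \cite{BNS26}. Our uniqueness proof carries over when $\alpha<0$ and $1<p<2$; see Remark~\ref{rem:3d}.

Section~\ref{sec:pre} describes solutions and their slopes near $0$ and $\infty$. Theorem~\ref{thm:uniq} is proved in Section~\ref{sec:uniq}. The proof of Theorem~\ref{thm:nd} occupies Section~\ref{sec:rad} for radial functions and Section~\ref{sec:whole} in general. Radial functions are written as functions of $r=|x|$, and a prime denotes $d/dr$.

\section{Preliminaries}\label{sec:pre}

Fix $p>1$, $\alpha\in\R$, and $\lambda>|e_\alpha|$. By \eqref{eq:def}, every $v\in D(-\Delta_\alpha)$ is continuous away from the origin and satisfies $-\Delta_\alpha v=-\Delta v$ there. Moreover, $v$ tends to $0$ at infinity, and
\begin{equation}\label{eq:bc}
    v=c_v(2\pi\alpha-\log r)+o(1)\quad\text{as }r=|x|\to0
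\end{equation}
uniformly in the angle, where $c_v=y/(2\pi)$.

Let $u$ be a positive radial solution of \eqref{eq:sp}. Since $u^p\in L^2(\R^2)$, we have $u\in D(-\Delta_\alpha)$. Thus $u$ satisfies \eqref{eq:bc}, tends to $0$ at infinity, and is a distributional, hence smooth, solution of
\begin{equation}\label{eq:ode}
    u''+\frac1ru'=(\lambda-u^{p-1})u,\quad r>0.
\end{equation}
In particular, both parts of the following standard lemma apply to $u$.

\begin{lemma}\label{lem:asy}
Let $Q\in C((0,\infty);\R)$, and let $v\not\equiv0$ be a real solution of $v''+v'/r=Qv$ on $(0,\infty)$.
\begin{enumerate}
\item[(i)] If $Q=O(r^{-1/2})$ as $r\downarrow0$ and $v$ satisfies \eqref{eq:bc}, then $rv'=-c_v+o(r)$ as $r\downarrow0$.
\item[(ii)] If $Q\to\lambda$ as $r\to\infty$ and $\int_1^\infty v^2r\,dr<\infty$, then $v'/v\to-\sqrt\lambda$ as $r\to\infty$. Consequently, $|v|$ and $|v'|$ are both of the form $e^{-\sqrt\lambda r+o(r)}$.
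\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $(rv')'=rQv\to0$, we have $rv'=l+o(r)$ for some $l\in\R$. Then $v=l\log r+O(1)$, so $l=-c_v$.

(ii) The function $g:=\sqrt r\,v$ solves $g''=\widetilde Qg$ with $\widetilde Q:=Q-1/(4r^2)\to\lambda$. Thus $g,g''\in L^2(1,\infty)$, so $g\in H^2(1,\infty)$ and $g,g'\to0$. For large $r$ we have $(gg')'=(g')^2+\widetilde Qg^2>0$, and therefore $gg'<0$. L'H\^opital's rule gives $\lim (g')^2/g^2=\lim g''/g=\lambda$. Hence $v'/v=g'/g-1/(2r)\to-\sqrt\lambda$.
\end{proof}

From now on we put $t=\log r$, regard functions of $r$ also as functions of $t\in\R$, and write a dot for $d/dt=r\,d/dr$. Then \eqref{eq:ode} reads $\ddot u=r^2(\lambda u-u^p)$. The \emph{slope} of $u$ is the function
\[  h=h(t):=-\frac{\dot u}{u}. \]
We also set
\begin{equation}\label{eq:P}
    P:=u^2\dot h=\dot u^2-u\ddot u=\dot u^2+r^2(u^{p+1}-\lambda u^2).
\end{equation}

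\begin{lemma}\label{lem:slope}
We have $c_u>0$ and $P>0$, and $h$ is an increasing diffeomorphism from $\R$ onto $(0,\infty)$. In particular, $u'<0$. The inverse function $T$ of $h$ satisfies
\begin{equation}\label{eq:T}
    T(s)=2\pi\alpha-\frac1s+o(1)\quad(s\downarrow0),\qquad
    T(s)=\log\frac{s}{\sqrt\lambda}+o(1)\quad(s\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
The energy $E:=(u')^2-\lambda u^2+\frac{2}{p+1}u^{p+1}$ satisfies $E'=-2(u')^2/r$. By Lemma~\ref{lem:asy}(ii), $E\to0$ at infinity and $u'\ne0$ for large $r$. So $E$ is positive and nonincreasing, and $P\ge r^2E>0$. Thus $\dot h>0$.

Positivity of $u$ gives $c_u\ge0$. If $c_u=0$, then \eqref{eq:bc} and Lemma~\ref{lem:asy}(i) give $E\to0$ as $r\downarrow0$, which is impossible. Hence $c_u>0$, and Lemma~\ref{lem:asy} yields
\begin{alignat*}{2}
    \frac1{h(t)}&=\frac{c_u(2\pi\alpha-t)+o(1)}{c_u+o(e^t)}=2\pi\alpha-t+o(1)&\quad&\text{as }t\to-\infty,\\
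    h(t)&=(\sqrt\lambda+o(1))e^t&&\text{as }t\to\infty.
\end{alignat*}
So $h$ maps $\R$ onto $(0,\infty)$, and substituting $t=T(s)$ gives \eqref{eq:T}.
\end{proof}

\section{Uniqueness of positive radial solutions}\label{sec:uniq}

We first find an equation for the slope alone. Dividing \eqref{eq:P} by $u^2$ gives
\begin{equation}\label{eq:ric}
    r^2u^{p-1}=\dot h-h^2+\lambda e^{2t}.
\end{equation}
The left-hand side has logarithmic derivative $2-(p-1)h$ with respect to $t$. Therefore
\[  \ddot h-2h\dot h+2\lambda e^{2t}=\bigl(2-(p-1)h\bigr)\bigl(\dot h-h^2+\lambda e^{2t}\bigr), \]
that is,
\begin{equation}\label{eq:h}
    \ddot h=F(h,\dot h)-(p-1)\lambda e^{2t}h,
\end{equation}
where $F(a,b):=2ab+(2-(p-1)a)(b-a^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $u_1,u_2$ be positive radial solutions, with slopes $h_1,h_2$ and inverse functions $T_j=h_j^{-1}$. By \eqref{eq:T}, $T_1-T_2$ tends to $0$ at both ends of $(0,\infty)$.

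Suppose that $T_1\not\equiv T_2$. After exchanging the indices if necessary, $T_1-T_2$ attains a positive maximum at some $s>0$. With $t_j:=T_j(s)$ we have
\[  t_1>t_2,\qquad T_1'(s)=T_2'(s),\qquad T_1''(s)\le T_2''(s), \]
where the primes now denote $d/ds$. Since $T_j'(s)=1/\dot h_j(t_j)>0$ and $T_j''(s)=-\ddot h_j(t_j)/\dot h_j(t_j)^3$, it follows that
\[  h_1(t_1)=h_2(t_2)=s,\qquad \dot h_1(t_1)=\dot h_2(t_2),\qquad \ddot h_1(t_1)\ge\ddot h_2(t_2). \]
When we subtract the two equations \eqref{eq:h}, the terms containing $F$ cancel, and we obtain the contradiction
\[  0\le\ddot h_1(t_1)-\ddot h_2(t_2)=-(p-1)\lambda s\,(e^{2t_1}-e^{2t_2})<0. \]
Hence $T_1=T_2$. So $h_1=h_2$, and \eqref{eq:ric} gives $u_1=u_2$.
\end{proof}

\begin{remark}\label{rem:3d}
This remark is not used later. Let $1<p<2$, $\alpha<0$, and $\lambda>0$. The same proof shows that there is at most one positive radial $u\in L^2(\R^3)$ which tends to $0$ at infinity, solves $u''+2u'/r=\lambda u-u^p$ for $r>0$, and satisfies the three-dimensional boundary condition
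\[  u=y\Bigl(\frac1{4\pi r}+\alpha\Bigr)+o(1)\quad\text{as $r\downarrow0$, for some }y>0. \]
Indeed, $U:=ru$ solves $U''=(\lambda-u^{p-1})U$, and $U''$ is integrable near $0$ because $p<2$. So $z:=-U'/U$ tends to $4\pi|\alpha|$ as $r\downarrow0$. It tends to $\sqrt\lambda$ at infinity, by Lemma~\ref{lem:asy}(ii) applied to $U/\sqrt r$. The energy $E:=(U')^2-\lambda U^2+\frac2{p+1}r^{1-p}U^{p+1}$ decreases strictly to $0$, so $z'\ge E/U^2>0$. Thus $h=-\dot u/u=1+rz$ is an increasing diffeomorphism from $\R$ onto $(1,\infty)$, and its inverse satisfies
\[  T(s)=\log\frac{s-1}{4\pi|\alpha|}+o(1)\quad(s\downarrow1),\qquad
    T(s)=\log\frac s{\sqrt\lambda}+o(1)\quad(s\to\infty). \]
Finally, $r^2u^{p-1}=\dot h+h-h^2+\lambda e^{2t}$, which leads to \eqref{eq:h} with $F(a,b)=(2a-1)b+(2-(p-1)a)(b+a-a^2)$. The comparison above now applies without change. We make no claim for $\alpha\ge0$.
\end{remark}

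\section{Nondegeneracy among radial functions}\label{sec:rad}

Let $u$ be a positive radial solution of \eqref{eq:sp}, with $h$ and $P$ as in Section~\ref{sec:pre}. We linearize the preceding argument: the quotient $W/P$ below is formally the variation of $T$ when $u$ is varied in the direction $v$.

\begin{proposition}\label{prop:rad}
Let $v\in L^2((0,\infty),r\,dr)$ be a real solution of $\ddot v=r^2(\lambda-pu^{p-1})v$ that satisfies \eqref{eq:bc} for some $c_v\in\R$. Then $v=0$.
\end{proposition}

\begin{proof}
Suppose that $v\not\equiv0$, so that both parts of Lemma~\ref{lem:asy} apply to $v$. Put $W:=u\dot v-\dot uv$ and $m:=r^2u^{p+1}$. The equations for $u$ and $v$ give
\begin{equation}\label{eq:WP}
    \frac{\dot W}{m}=-(p-1)\frac vu,\qquad
    \frac{\dot P}{m}=2-(p-1)h-2\lambda u^{1-p}.
\end{equation}
We differentiate again and use $\frac{d}{dt}(v/u)=W/u^2$ and $\dot h=P/u^2$. In terms of the operator $M\phi:=\frac{d}{dt}(\dot\phi/m)+(p-1)\phi/u^2$, the result is
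\begin{equation}\label{eq:M}
    MW=0,\qquad MP=-2(p-1)\lambda hu^{1-p}<0.
\end{equation}

Next we check that $W/P\to0$ as $t\to\pm\infty$. As $t\to-\infty$, \eqref{eq:bc} and Lemma~\ref{lem:asy}(i) show that $u\dot v$ and $\dot uv$ both equal $-c_uc_v(2\pi\alpha-t)+o(1)$. So $W\to0$, while $P\to c_u^2>0$. As $t\to\infty$, both $W$ and $P$ tend to $0$ by Lemma~\ref{lem:asy}(ii). For large $t$ we have $(p-1)h\ge2$, so \eqref{eq:WP} gives $\dot P<0$ and
\[  \biggl|\frac{\dot W}{\dot P}\biggr|\le\frac{p-1}{2\lambda}u^{p-2}|v|=e^{-(p-1)\sqrt\lambda r+o(r)}\to0. \]
Hence $W/P\to0$ by L'H\^opital's rule.

By \eqref{eq:WP}, $W\not\equiv0$. After changing the sign of $v$ if necessary, $W/P$ therefore attains a positive maximum $\sigma$ at some $t_0$. The function $\phi:=\sigma P-W$ is nonnegative and vanishes at $t_0$, so $M\phi=\ddot\phi/m\ge0$ at that point. But $M\phi=\sigma MP<0$ by \eqref{eq:M}, a contradiction.
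\end{proof}

\section{Nondegeneracy in the energy space}\label{sec:whole}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
Write $u=u_\lambda$, and let $w\in H_\alpha^1(\R^2;\R)$ satisfy $L_\lambda^+w=0$. Since $u^{p-1}|w|\le u^p+|w|^p\in L^2(\R^2)$, we have $w\in D(-\Delta_\alpha)$. Let $k\ge0$ be an integer and let $Y(\theta)$ be $\cos k\theta$ or $\sin k\theta$. We must show that the Fourier coefficient
\[  v(r):=\int_0^{2\pi}w(r\cos\theta,r\sin\theta)Y(\theta)\,d\theta \]
vanishes. This function belongs to $L^2((0,\infty),r\,dr)$ and satisfies \eqref{eq:bc} with $c_v=c_w\int_0^{2\pi}Y\,d\theta$. It is a distributional, hence smooth, solution of
\begin{equation}\label{eq:mode}
    \ddot v=\bigl(k^2+r^2(\lambda-pu^{p-1})\bigr)v.
\end{equation}
If $k=0$, then $v=0$ by Proposition~\ref{prop:rad}.

Let $k\ge1$ and suppose that $v\not\equiv0$. Differentiating \eqref{eq:ode} shows that $\psi:=-u'>0$ solves \eqref{eq:mode} with $k=1$. Put $\eta:=v/\psi$. As $t\to-\infty$ we have $v\to0$ because $c_v=0$, and $\psi\to\infty$ because $c_u>0$. Hence $\eta\to0$. On the other hand,
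\[  Z:=\psi^2\eta\dot\eta=v\dot v-v^2\frac{\dot\psi}{\psi}
    \qquad\text{satisfies}\qquad
    \dot Z=\psi^2\bigl(\dot\eta^2+(k^2-1)\eta^2\bigr)\ge0, \]
and $Z\to0$ as $t\to\infty$ by Lemma~\ref{lem:asy}(ii) applied to $v$ and $\psi$. Thus $Z\le0$, which means that $\eta^2$ is nonincreasing. Since $\eta^2$ tends to $0$ at $-\infty$, it vanishes identically, a contradiction. So all Fourier coefficients of $w$ vanish, and $w=0$.
\end{proof}

\end{document}
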